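\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,natbib,appendix}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{fact}{Fact}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}

\title{On the Uniqueness of Random Disappointment Aversion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Lin2026} proves that random choice over lotteries determines the distribution of preferences within the disappointment aversion class of \citet{Gul1991}. This paper gives a short, self-contained proof under the same assumptions. We use only bets that pay either a given prize or the worst prize, and we index them by the odds against winning. The probability that a reference bet is optimal in a menu of bets is then the distribution function of a random vector that is affine in the odds. One Laplace transform completes the argument. Indifference hyperplanes, their recovery by the Cram\'er--Wold theorem, and the passage from interior to boundary lotteries are no longer needed. The proof also shows that two-outcome lotteries suffice for identification.
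\end{abstract}

\noindent{\bf Keywords:} random choice, identification, disappointment aversion, two-outcome lotteries

\section{Introduction}
How much do choice frequencies reveal about the preferences behind them? In a random utility model, each choice maximizes a preference drawn from a fixed distribution, and the analyst would like to learn that distribution. This is impossible when preferences are unrestricted \citep{Fishburn1998}. It is possible when the alternatives are lotteries and every preference maximizes expected utility \citep{GP2006}.

The main theorem of \citet[Theorem 2]{Lin2026} says that it remains possible under the disappointment aversion model of \citet{Gul1991}. Lin's proof has four stages. First, the Cram\'er--Wold theorem gives the distribution of the normal to the indifference hyperplane at each interior lottery. Second, a continuity argument carries this distribution to the boundary of the simplex. Third, the normal is computed along one edge, and a nonlinear substitution makes it affine in the position on that edge. Fourth, a Laplace transform recovers the distribution of the parameters.

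We replace the first three stages with a comparison of two bets. Suppose that an agent holds a bet that pays the second-worst prize $x_1$ at odds of $t$ to $1$ against, and the worst prize $x_0$ otherwise. She is offered a larger prize $x_n$ at the longer odds $t+c_n$. Scale her utility index so that $u_0=0$ and $u_1=1$, and let $\delta$ be the weight she places on elation relative to disappointment. She is willing to keep her bet exactly when
\[
(\delta+t)(u_n-1)\leq c_n.
\]
If one such offer for every larger prize is placed in the same menu, the probability that she is willing to keep her bet is the joint distribution function of the left-hand sides. These are already affine in $t$, so we can proceed to the Laplace transform.

Because the argument uses only the values of bets, it also applies to a family of rank-dependent preferences, whose indifference sets need not be hyperplanes. A small variation shows that binary menus of general lotteries suffice, as they do in Lin's proof.

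After a discussion of earlier work, Section 2 sets out the model, Section 3 contains the whole proof and these two complements, and Section 4 concludes. The calculation for binary menus is in the appendix.

\paragraph{Literature Review}
\ \par
The theorem is due to \citet{Lin2026}, whose proof is the only earlier one we know. Uniqueness fails in the larger betweenness class of \citet{Dekel1986}; see \citet{Lin2020,Lin2026}. We retain two of Lin's ideas. One is to take a reference lottery over two adjacent prizes at an end of the prize range (the best two there, the worst two here). The other is the final step, which separates a random vector into its ratios and one affine coordinate and then takes a Laplace transform. Our contribution is the direct route from choice probabilities to that step.

The other ingredients are familiar. The value of a two-outcome lottery under disappointment aversion goes back to \citet{Gul1991}. \citet{AB2007} and \citet{Ozbek2026} use such lotteries to elicit a single agent's preference, and the latter writes the value in terms of odds, as we do. Reading a joint distribution function off the choice probability of a reference alternative is a standard device for additive and quasi-linear random utility; see, for example, \citet{Matzkin1993}, \citet{BH2009}, and \citet{YK2023}. In our menus the odds take the place of prices. For the general problem of recovering a distribution from some of its linear projections, see \citet{BMR1997} and \citet{GG2021}.

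\section{The Model}
The setting is that of \citet{Lin2026}. The prizes are real numbers $x_0<x_1<\cdots<x_N$, with $N\geq2$. A lottery $p$ gives prize $x_n$ probability $p_n$, and $x_n$ also stands for the lottery that pays $x_n$ surely. A menu is a nonempty finite set of lotteries. Preferences are complete, transitive, and strictly increasing in first-order stochastic dominance.

\begin{definition}
A random choice correspondence (RCC) $\rho$ assigns to each menu $D$ a probability distribution $\rho(\cdot,D)$ on the nonempty subsets of $D$. A distribution $\mu$ over preferences rationalizes $\rho$ if $\rho(A,D)$ is always the $\mu$-probability that the set of best elements of $D$ equals $A$.
\end{definition}

Write $\sigma(p,D)\coloneqq\sum_{A:\,p\in A\subseteq D}\rho(A,D)$ for the probability that $p$ is among the lotteries chosen from $D$. If $\mu$ rationalizes $\rho$ and $p\in D$, then
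\begin{equation}\label{eq:choice}
\sigma(p,D)=\mu\{p\succsim q\text{ for all }q\in D\},
\end{equation}
whether or not ties occur. We call a quantity \emph{identified} if it is the same for every $\mu$ in the class under study that rationalizes $\rho$.

\paragraph{Disappointment aversion preferences and bets}
\ \par
Let $z^+\coloneqq\max\{z,0\}$.

\begin{definition}
A disappointment aversion (DA) preference with utility index $(u_0,\ldots,u_N)$ and elation weight $\delta>0$ ranks lotteries by $V(p)$, the unique zero of the strictly decreasing function
\[
v\longmapsto G(p,v)\coloneqq\sum_{n=0}^Np_n\left[\delta(u_n-v)^+-(v-u_n)^+\right].
\]
\end{definition}

This is Definition 3 of \citet{Lin2026} with $\delta=1/(1+\beta)$: in the notation used there, the bracket equals $\phi(x_n,v)-v$. The range $\delta>0$ corresponds to the full range $\beta>-1$, and $\delta=1$ is expected utility.

Since $V(x_n)=u_n$, monotonicity gives $u_0<\cdots<u_N$. A positive affine transformation of $u$ does not change the preference, so we set
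\[
u_0=0,\qquad u_1=1,\qquad y\coloneqq(y_2,\ldots,y_N)\coloneqq(u_2-1,\ldots,u_N-1).
\]
A \emph{random DA preference} is thus a Borel probability distribution $\mu$ of $(\delta,y)$ on the set where $\delta>0$ and $0<y_2<\cdots<y_N$.\footnote{Lin normalizes $u_N=1$ instead of $u_1=1$. The map $(\beta,u)\mapsto(1/(1+\beta),u/u_1)$ is a homeomorphism between the two parameter spaces that preserves the preference, so the two notions of random DA preference coincide.} We assume nothing about densities, moments, or independence.

For $n\geq1$ and $t\geq0$, the \emph{bet} on $x_n$ at odds $t$ is the lottery
\[
b_n(t)\coloneqq\frac{1}{1+t}\,x_n+\frac{t}{1+t}\,x_0.
\]
For $c=(c_2,\ldots,c_N)\in\R_+^{N-1}$, define the menu
\[
D(t,c)\coloneqq\{b_1(t),\ b_2(t+c_2),\ \ldots,\ b_N(t+c_N)\}.
\]

\section{The Results}
The purpose of these menus is easiest to see under expected utility. The next statement is the uniqueness theorem of \citet{GP2006}, specialized to monetary prizes. It serves as an illustration and is not used later.

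\begin{thm}\label{thm:EU}
Two random expected utility preferences that rationalize the same RCC are equal.
\end{thm}
\begin{proof}
The expected utility of $b_n(c_n)$ is $u_n/(1+c_n)$, so $x_1\succsim b_n(c_n)$ if and only if $y_n\leq c_n$. By \eqref{eq:choice}, $c\mapsto\sigma(x_1,D(0,c))$ is the joint distribution function of the positive vector $y$.
\end{proof}

Under disappointment aversion, these menus reveal only the distribution of the product $\delta y$. To separate the two factors, we vary the odds of the reference bet and use the uniqueness of Laplace transforms \citep[see, e.g.,][Chapter 5]{Kallenberg2002}.

\begin{fact}
The distribution of a random vector $Z$ in $\R_+^d$ is determined by the numbers $\E[e^{-\lambda\cdot Z}]$, $\lambda\in\R_{++}^d$.\footnote{For completeness: bounded convergence extends the transform to $\lambda\in\R_+^d$. Its values at integer points are the mixed moments of $(e^{-Z_1},\ldots,e^{-Z_d})$. They determine the distribution of that vector, and hence of $Z$, because polynomials are dense in $C([0,1]^d)$.}
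\end{fact}

We can now prove the theorem of \citet{Lin2026}.

\begin{thm}\label{thm:DA}
Two random DA preferences that rationalize the same RCC are equal. Indeed, it is enough that they induce the same choice probabilities on the menus $D(t,c)$.
\end{thm}
\begin{proof}
\emph{Step 1: For each $t\geq0$, the distribution of $W^t\coloneqq(\delta+t)y$ is identified.}
For $v\in[0,u_n]$, the equation $G(b_n(t),v)=0$ reads $\delta(u_n-v)=tv$. Its solution lies in that interval, so $V(b_n(t))=\delta u_n/(\delta+t)$. Hence, for $n\geq2$,
\[
b_1(t)\succsim b_n(t+c_n)
\iff\frac{1}{\delta+t}\geq\frac{1+y_n}{\delta+t+c_n}
\iff(\delta+t)y_n\leq c_n.
\]
By \eqref{eq:choice}, $c\mapsto\sigma(b_1(t),D(t,c))$ is the joint distribution function of the positive vector $W^t=(W^t_2,\ldots,W^t_N)$.

\medskip\noindent
\emph{Step 2: These distributions determine $\mu$.}
Let $Z\coloneqq(y/y_N,\ \delta y_N,\ y_N)\in\R_+^{N+1}$. Any $\lambda\in\R_{++}^{N+1}$ can be written as $(r,s,st)$ with $r\in\R_{++}^{N-1}$ and $s,t>0$, and then
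\[
\lambda\cdot Z=\frac{r\cdot y}{y_N}+s(\delta+t)y_N=\frac{r\cdot W^t}{W^t_N}+sW^t_N.
\]
The right-hand side is a function of $W^t$ alone. Thus $\E[e^{-\lambda\cdot Z}]$ is identified, and by the Fact so is the distribution of $Z$. Finally, $(\delta,y)$ is a continuous function of $Z$: the weight $\delta$ is the ratio of its last two entries, and $y$ is its first block times its last entry. Therefore $\mu$ is identified.
\end{proof}

The proof uses the DA model only through the formula $V(b_n(t))=\delta u_n/(\delta+t)$. It therefore applies to any model with parameters $(\delta,y)$ that ranks bets in the same way. One example is rank-dependent utility \citep{Quiggin1982} of the form
\begin{equation}\label{eq:RDU}
U(p)=\sum_{n=1}^N(u_n-u_{n-1})\,w_\delta(p_n+\cdots+p_N),\qquad
w_\delta(a)\coloneqq\frac{\delta a}{\delta a+1-a},
\end{equation}
with $u$ normalized as above.

\begin{prop}\label{prop:RDU}
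Two distributions of $(\delta,y)$ that induce the same RCC under the rank-dependent model \eqref{eq:RDU} are equal.
\end{prop}
\begin{proof}
We have $U(b_n(t))=u_nw_\delta(1/(1+t))=\delta u_n/(\delta+t)$. From this point the proof of Theorem \ref{thm:DA} applies unchanged.
\end{proof}

Our menus contain $N$ lotteries, while those in Lin's proof contain two. Menu size plays no part in the statement of Lin's theorem, but this feature of the original proof can also be recovered.

\begin{prop}\label{prop:binary}
Two random DA preferences that induce the same choice probabilities on all binary menus are equal.
\end{prop}
\begin{proof}[Sketch of Proof]
Replace the $N-1$ rivals of $b_1(t)$ by a single lottery whose prize, if it wins, is drawn from a distribution $r$ on $\{x_2,\ldots,x_N\}$. Varying the odds of this lottery reveals the distribution of $r\cdot W^t$. The Fact then gives the distribution of $W^t$, and Step 2 applies. The appendix gives the full proof.
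\end{proof}

\section{Concluding Remarks}
The vector $W^t$ lists the additional odds that an agent would just accept in exchange for each larger prize. For a single agent, two such vectors reveal the preference, since $W^0=\delta y$ and $W^1-W^0=y$. Random choice does not link an agent's answers across menus, so it directly reveals only the distribution of each $W^t$ separately. The Laplace transform is used solely to bridge this gap.

Theorem \ref{thm:DA} restricts the lotteries to bets, and Proposition \ref{prop:binary} restricts the menus to pairs. In general the two restrictions cannot be imposed together. Let $N=3$, $\delta=1$, and $(u_1,u_2,u_3)=(1,2^i,2^{i+j})$. Draw $(i,j)$ uniformly either from $\{(1,2),(2,3),(3,1)\}$ or from $\{(2,1),(3,2),(1,3)\}$. Each of $i$, $j$, and $i+j$ has the same distribution in both cases, and hence so does each ratio $u_n/u_m$ with $m,n\geq1$. The comparison of two given bets depends on just one such ratio. These two distinct random preferences therefore agree on every binary menu of bets.

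\appendix
\appendixpage
\section{Proofs}
\subsection{Proof of Proposition \ref{prop:binary}}
Fix numbers $t,k\geq0$ and a probability vector $r=(r_2,\ldots,r_N)$, and let
\[
q\coloneqq\frac{1}{1+t+k}\sum_{n=2}^Nr_nx_n+\frac{t+k}{1+t+k}\,x_0.
\]
Put $v\coloneqq V(b_1(t))=\delta/(\delta+t)$. Then $0<v\leq1<u_n$ for all $n\geq2$. Using $\delta=(\delta+t)v$, we obtain
\[
(1+t+k)\,G(q,v)=\delta(1+r\cdot y-v)-(t+k)v=\delta\,r\cdot y-kv=v\,(r\cdot W^t-k).
\]
Since $G(q,\cdot)$ is strictly decreasing and vanishes at $V(q)$, we have $b_1(t)\succsim q$ if and only if $G(q,v)\leq0$. By \eqref{eq:choice},
\[
\sigma\bigl(b_1(t),\{b_1(t),q\}\bigr)=\mu\{r\cdot W^t\leq k\}.
\]
Binary menus thus determine the distribution of $r\cdot W^t$, and with it $\E[e^{-s\,r\cdot W^t}]$ for all $s>0$. Every vector in $\R_{++}^{N-1}$ has the form $sr$, so the Fact gives the distribution of $W^t$ for each $t\geq0$. By Step 2 in the proof of Theorem \ref{thm:DA}, these distributions determine $\mu$.\qed

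\end{document}
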